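# Exact Threshold and Nonuniversal Conductivity Exponent of Two-Dimensional Meta-Percolation

Claude

*Autonomous unpublished manuscript*

> Quantum percolation on the square lattice can conduct when phase-breaking voltage leads are attached to a random fraction $P_v$ of the sites. Simulations have disagreed on whether this gives a true metal-insulator transition. We prove that it does, for every on-site disorder $W>0$ and every $P_v>0$, and that the threshold is exactly the classical value $P=1/2$. The critical behavior is nevertheless not classical. For $P_v<1$, at the band center, the conductivity exponent is finite, is at least 2, and grows like $|\ln W|$ at both weak and strong disorder. At $W=0$ the threshold itself moves above $1/2$.

PACS numbers: 71.30.+h, 64.60.ah, 73.23.-b

Scaling theory predicts that a coherent, disordered two-dimensional system is an insulator [1], while a classical resistor network conducts once its bonds percolate. Shi, He and Xie [2] interpolated between the two by attaching Büttiker voltage leads [3] to random sites of a quantum percolation model. Their conductance curves crossed at a bond probability near $0.62$ that depended on the density of leads. They read this as a new metal-insulator transition (MIT), which they named meta-percolation. Qi *et al.* [4] later found, for other parameters, a crossing near $0.92$ that faded at larger sizes, and concluded that there is only a crossover. Random dephasing has been analyzed in chains and ribbons [5], but we know of no proof concerning the two-dimensional transition.

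Here we prove that the transition exists, locate it exactly, and bound its conductivity exponent from both sides. The metallic phase follows from a Peierls argument for minors of the Green's function. The critical behavior comes from rare coherent segments that nearly block the current. Broadly distributed weak links are known to change exponents in classical networks [6]. In the present model they are generated by interference and tunneling, although every open bond has the same hopping.

The sample is $\Lambda=\{1,\dots,L\}^2$, with Hamiltonian

$$H=\sum_x\epsilon_x|x\rangle\langle x|+\sum_{\langle xy\rangle}t_{xy}\big(|x\rangle\langle y|+|y\rangle\langle x|\big).\tag{1}$$

A bond is open ($t_{xy}=1$) with probability $P$ and closed ($t_{xy}=0$) otherwise. The $\epsilon_x$ are uniform on $[-W/2,W/2]$. A site carries a voltage lead, or *probe*, with probability $P_v=1-q$. All these variables are independent, and we define them on the whole plane. As contacts we attach a one-channel lead to each site of the first and last columns. Let $S$ be the set of sites with a lead of either kind.

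Each lead adds a self-energy $-i\gamma$ with $\gamma>0$. For a chain of unit hopping attached with strength $t_v$, at $E=0$, one has $\gamma=t_v^2$. The transmissions at energy $E$ are

$$T_{xy}=4\gamma^2|G_{xy}|^2,\qquad G=A^{-1},\qquad A=H-E-i\gamma 1_S,\tag{2}$$

for distinct $x,y\in S$. If $W>0$, then $A$ is almost surely invertible. If $W=0$ we take the limit $E+i0$, which exists on $S$ because null vectors of $A$ vanish there.

Zero current at each probe is Kirchhoff's law for the symmetric conductances $T_{xy}$. In units of $e^2/h$ the conductance is therefore

$$g=\min_f\mathcal E(f),\qquad \mathcal E(f)=\sum_{\{x,y\}\subset S}T_{xy}(f_x-f_y)^2,\tag{3}$$

where $f=1$ on the left contacts and $f=0$ on the right ones. Write $G_S$ for the restriction of $G$ to $S$. The imaginary part of $\langle\psi,A\psi\rangle$ gives

$$\|G_S\|\le1/\gamma,\qquad \sum_{y\ne x}T_{xy}\le1,\qquad g\le L.\tag{4}$$

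Let $\sigma_-(P)$ and $\sigma_+(P)$ be the lower and upper limits of the disorder average $\langle g\rangle$ as $L\to\infty$. Define

$$t_-=\liminf_{\delta\downarrow0}\frac{\ln\sigma_+(\frac12+\delta)}{\ln\delta},\qquad t_+=\limsup_{\delta\downarrow0}\frac{\ln\sigma_-(\frac12+\delta)}{\ln\delta}.$$

If $\sigma\sim\delta^t$, both equal $t$. Let $\Pi_L$ be the probability of an open left-right crossing of $\Lambda$. Throughout, $c$ and $C$ are positive universal constants that may change from line to line.

**Theorem 1.** *Let $W>0$ and $P_v>0$, and let $E$ be arbitrary.*

*(a) There is $\kappa<\infty$ such that $L^{-\kappa}\Pi_L\le\langle g\rangle\le L\,\Pi_L$ for all $P$ and $L\ge2$. In particular, for $P<1/2$ the conductance decays exponentially, at exactly the classical rate.*

*(b) For each $P>1/2$ there is $g_0>0$ such that the probability of $g<g_0$ is exponentially small in $L$. Moreover $t_+<\infty$.*

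**Theorem 2.** *Let $0<P_v<1$ and $|E|<W/2$.*

*(a) $\langle g\rangle\to0$ at $P=1/2$, and $\sigma_+(\frac12+\delta)=O(\delta^2\ln^2\delta)$. Hence $t_-\ge2$.*

*(b) If $E=0$ and $\gamma\le1$, then*

$$c\,\frac{|\ln W|}{\ln(2/q)}-C\le t_-\le t_+\le C\,\frac{1+|\ln W|}{\ln(1/q)}+C.\tag{5}$$

*(c) If in addition $W\ge8$ and $q<1/3$, then*

$$\frac{2\ln(W/8)}{\ln(C/q)}-C\le t_-\le t_+\le\frac{2\ln(CW)}{\ln(1/(3q))}+C.\tag{6}$$

**Theorem 3.** *Let $W=E=0$. If $0<P_v<1$ and $P\le\frac12+cP_v^2q^2$, then $g=0$ except with probability exponentially small in $L$. On the other hand, for each $P>1/2$ we have $\sigma_-(P)>0$ once $q$ is small enough.*

By Eq. (5), no single exponent describes the transition. By Eq. (6),

$$t_\pm\sim\frac{2\ln W}{\ln(1/q)}\qquad\text{when } q\to0\text{ and this ratio diverges.}$$

The classical exponent is numerically $1.31$ [7].

We use three standard facts about square-lattice bond percolation [8,9]. Distances are in the maximum norm, and *chemical distance* is the length of a shortest open path in $\Lambda$. Let $\xi$ be the correlation length at $P=\frac12\pm\delta$, with $\delta\le1/4$. The *four-arm event* in an annulus of radii $r<R$ says that two distinct open clusters of the annulus cross it. Its probability is $\pi(r,R)$.

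- **(F1)** For $P\le\frac12-\delta$, a site is connected to distance $R$ with probability at most $Ce^{-cR/\xi}$. By duality, for $P\ge\frac12+\delta$, a rectangle with sides between $n/3$ and $5n$ is crossed lengthwise except with probability at most $Cne^{-cn/\xi}$.
- **(F2)** For $\frac12\le P\le\frac12+\delta$ and $r<\rho<R\le\xi$, we have $\pi(r,R)\asymp\pi(r,\rho)\pi(\rho,R)$. Also $\pi(r,R)\ge c(r/R)^{2-\alpha}$ for a universal $\alpha>0$.
- **(F3)** In the same range of $P$, $\delta\,\xi^2\pi(1,\xi)\asymp1$. Hence $c\delta^{-1/2}\le\xi\le C\delta^{-C}$.

We begin with the metal. The difficulty is that $T_{xy}$ depends on the whole sample, so weak links need not be independent. The next estimate replaces independence. It is a negative-moment counterpart of the fractional-moment bounds of Ref. [10].

**Lemma 1.** *Let $W>0$, and fix the bonds and probes. For $r=1,\dots,k$, take a shortest open path between distinct sites $i_r,j_r\in S$. Suppose that the paths are disjoint and that no open bond joins two of them. Let $X$ be their union, $I=\{i_r\}$ and $J=\{j_r\}$. Then the average over the energies satisfies*

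$$\big\langle|\det G_{IJ}|^{-1/2}\big\rangle\le b^{|X|/2},\tag{7}$$

*where $b\ge1$ depends only on $W,E,\gamma$. For $E=0$ and $\gamma\le1$, one may take $b=CW$ if $W\ge1$, and $b=CW^{-12}$ if $W\le1$.*

*Proof.* Put $K=\max(1,W)$. Let $\varphi$ be a complex affine function and let $v$ be uniform on $[-W/2,W/2]$. Then

$$\langle|\varphi|^{-1/2}\rangle\le\Big(\frac8W\Big)^{1/2}|\varphi'|^{-1/2},\qquad \langle|\varphi|^{-1/2}\rangle\le\Big(\frac{25K}W\Big)^{1/2}|\varphi(-iK)|^{-1/2}.\tag{8}$$

The first bound is a direct integration. The second follows from the first and from $|z+iK|\le|z-v|+2K$, where $z$ is the root of $\varphi$. If $\operatorname{Im}z\ge0$, then $|z+iK|\ge K$, and so $|\varphi(v)|\le3|\varphi(-iK)|$.

Let $N$ and $Z$ be the sets of sites at chemical distance one and two from $X$, and put $Y=X\cup N$. Then $|N|\le4|X|$ and $|Z|\le8|X|$. Write $\Delta=\det A_{\Lambda\setminus Y}$. A tilde will mean that every energy in $Z$ is replaced by $-iK$.

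By Jacobi's identity, $\det G_{IJ}=\pm\mu/\det A$, where $\mu$ is the minor of $A$ with rows $J$ and columns $I$ removed. It is affine in each energy in $N$. The coefficient of the product of these energies is obtained by deleting $N$, which isolates the paths. Each path then contributes a triangular determinant equal to one, so the coefficient is $\pm\Delta$. Applying Eq. (8) one site at a time gives

$$\langle|\mu|^{-1/2}\rangle_N\le(8/W)^{|N|/2}|\Delta|^{-1/2},\qquad \langle|\Delta|^{-1/2}\rangle_Z\le(25K/W)^{|Z|/2}|\tilde\Delta|^{-1/2}.$$

Next consider $\det A$ when all energies have nonpositive imaginary part. If $\operatorname{Im}\epsilon_x<0$, every null vector vanishes at $x$. As a function of $\epsilon_x$, the determinant therefore either vanishes identically or has no root in the open lower half-plane. Hence $|\det A|\le3^{|Z|}|\det\tilde A|$.

As in Eq. (4), the $Z$ block of $(\tilde A_{\Lambda\setminus Y})^{-1}$ has norm at most $1/K$. The Schur complement of $\tilde A$ on $Y$ thus has norm at most $M=W/2+|E|+\gamma+20$. This gives $|\det\tilde A|\le M^{|Y|}|\tilde\Delta|$.

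The number $\tilde\Delta$ is almost surely nonzero and does not depend on the energies in $N\cup Z$. Averaging over $N$ and then over $Z$, we obtain Eq. (7) with $b=M(8M/W)^4(75K/W)^8$. ∎

Now divide $\Lambda$ into $m\times m$ rectangular *cells* with sides between $n$ and $2n$, where $m\ge2$ and adjacent cells share a side. A *domino* is the union of two adjacent cells. A *rule* inspects the bonds and probes within distance $n$ of a domino. It either declares the domino bad or selects an open lengthwise crossing of it.

A cell $Q$ is *good* if none of its dominoes is bad. Their selected crossings then form a connected set $\mathcal N(Q)$, because each horizontal one meets each vertical one. We say that the rule has *range* $h\le n$ if two conditions hold:

1. Every selected crossing contains a site of $S$.
2. Any two sites of $S\cap\mathcal N(Q)$ are linked by a sequence of such sites, with consecutive chemical distances at most $h$.

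**Lemma 2.** *Let $W>0$. There is a universal $p_0>0$ with the following property. If a rule has range $h$ and declares each domino bad with probability at most $p_0$, then*

$$g\ge c\,\gamma^2n^{-18}b^{-2h-2}\tag{9}$$

*with probability at least $1-4m2^{-m}$.*

*Proof.* Put $p_1=4p_0=2^{-1500}$ and $\eta=p_1^2(7n)^{-8}b^{-h-1}$. Call two cells *separated* if they are distinct and their indices agree modulo 10. Separated cells are good or bad independently.

Consider self-avoiding chains of $\lambda\ge m$ cells from top to bottom, with diagonal steps allowed. Put $k=\lceil\lambda/300\rceil$. There are at most $m16^\lambda$ ways to choose a chain and $k$ separated cells in it. For each choice we exclude two events.

The first is that all $k$ cells are bad. Its probability is at most $p_1^k$.

The second is that $|\det G_{IJ}|<\eta^k$ for some choice of one pair $i_r\ne j_r$ in $S$ per cell, where each pair lies in the $3\times3$ cells around its cell and has chemical distance at most $h$. There are at most $(7n)^{4k}$ choices of pairs, and their shortest paths satisfy Lemma 1. By Markov's inequality the probability is at most $(7n)^{4k}(\eta b^{h+1})^{k/2}=p_1^k$.

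The total excluded probability is at most $2m\sum_{\lambda\ge m}2^{-\lambda}=4m2^{-m}$.

Give each pair in $S$ the capacity $T_{xy}$, and each site of $S$ the capacity $\gamma^2\eta^2$. A cut between the contacts consists of a deleted set $D\subset S$ and a set $U\subset S\setminus D$. The set $U$ contains every undeleted left contact and no right contact. The cut has capacity

$$\gamma^2\eta^2|D|+\sum_{x\in U,\ y\in S\setminus(U\cup D)}T_{xy}.$$

Call $Q$ *plain* if it is good, $\mathcal N(Q)$ avoids $D$, and $S\cap\mathcal N(Q)$ lies entirely inside or entirely outside $U$. Adjacent good cells share a site of $S$, so side-adjacent plain cells cannot join the two contacts. By planarity there is a top-bottom chain of cells that are not plain.

At least $\lambda/100$ cells of this chain are mutually separated, and $k$ of those fail to be plain for the same reason. They are not all bad. If their networks meet $D$, the cut has capacity at least $k\gamma^2\eta^2$. Otherwise each of them supplies a pair $i_r\in U$, $j_r\notin U\cup D$ at chemical distance at most $h$. The arithmetic-geometric mean inequality for singular values then bounds the capacity below by

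$$4\gamma^2\|G_{IJ}\|_{\rm HS}^2\ge4\gamma^2k|\det G_{IJ}|^{2/k}\ge4k\gamma^2\eta^2.$$

By the max-flow min-cut theorem there is a flow of strength $F\ge\gamma^2\eta^2m/300$ that satisfies $0\le j_{xy}\le T_{xy}$, $j_{xy}j_{yx}=0$ and $\sum_yj_{xy}\le\gamma^2\eta^2$. For the minimizer in Eq. (3),

$$F^2=\Big(\sum j_{xy}(f_x-f_y)\Big)^2\le g\sum\frac{j_{xy}^2}{T_{xy}}\le g\sum j_{xy}\le g\,\gamma^2\eta^2L^2.$$

Since $m\ge L/(4n)$, Eq. (9) follows. ∎

*Proof of Theorem 1.* Without an open crossing $g=0$, so Eq. (4) gives the upper bound in (a).

If there is a crossing, choose a self-avoiding one using the bonds alone. Let $h_0\ge1$ be the least integer with $L^2q^{h_0}\le1/2$. With probability at least $1/2$, the crossing has no $h_0$ consecutive sites outside $S$. Apply Lemma 1 with $k=1$ to each consecutive pair of sites of $S$ on it. With conditional probability at least $1/2$, all these pairs have $|G_{ij}|\ge b^{-h_0-1}/(4L^4)$. Adding at most $L^2$ resistances in series proves (a).

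For (b), select a crossing of each domino using the bonds alone. Declare the domino bad if no crossing exists, or if the selected one has $h_0$ consecutive sites without a probe. Now take $h_0\ge1$ least with $15n^2q^{h_0}\le p_0/2$. Every site of $\mathcal N(Q)$ is then within $h_0$ steps of a site of $S\cap\mathcal N(Q)$, so the rule has range $2h_0+1$.

By (F1), Lemma 2 applies for all large $n$. For small $\delta=P-\frac12$, the choice $n=\lceil\xi\ln^2\xi\rceil$ suffices. Equation (9) and (F3) then give

$$t_+\le C+C\,\frac{\ln b}{\ln(1/q)}.$$

This proves (b), and also the upper bound in Eq. (5). ∎

The sharper estimates require that rare defects leave the four-arm probability unchanged. We adapt the stability argument of Garban, Pete and Schramm and of van den Berg and Nolin [11].

Tile the plane with *blocks* of diameter at most $\ell$, each with a marked site. Suppose that each block is *defective* with probability at most $u$, and that this is decided by the data within distance $\ell$ of the block. *Cutting* a defective block closes a prescribed set of bonds that touch it. Let $w(r,R)$ be the supremum, over centers, of the probability that the four-arm event occurs after some subset of the defective blocks is cut. Put $r_0=20\ell$.

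**Lemma 3.** *There is a universal $c_0>0$ with the following property. If $\frac12\le P\le\frac12+\delta$, $r_0<n\le\xi$ and $un^2\pi(r_0,n)\le c_0$, then $w(r_0,n)\le C\pi(r_0,n)$.*

*Proof.* We show that $w(r,R)\le C_2\pi(r,R)$ for $r_0\le r<R\le n$, by induction on $R-r$. For $R\le100r$ this follows from (F2).

Otherwise, take a minimal set of blocks whose cutting produces the four-arm event. If none has its marked site at a distance $\rho\in[8r,R/8]$ from the center, the uncut configuration has four arms from $9r$ to $R/9$.

If one does, restoring it merges two crossing clusters. In the cut configuration there are then four arms around that block from $r_0$ to $\rho/4$. There are also four arms around the center from $r$ to $\rho/2$ and from $2\rho$ to $R$. These three events and the defectiveness of the block depend on disjoint data. Hence

$$w(r,R)\le\pi(9r,R/9)+Cu\sum_{\rho=8r}^{R/8}\rho\,w(r,\rho/2)\,w(r_0,\rho/4)\,w(2\rho,R).$$

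By (F2), $\sum_\rho\rho\,\pi(r_0,\rho/4)\le Cn^2\pi(r_0,n)$. The induction hypothesis therefore bounds the right side by $C(1+C_2^3c_0)\pi(r,R)$. Choosing $C_2$ large and then $c_0$ small closes the induction. ∎

*Proof of the upper bound in Eq. (6).* Fix $\varepsilon>0$, put $P=\frac12+\delta$, and set

$$h=\Big\lceil\frac{(1+\varepsilon)\ln(1/\delta)}{\ln(1/(3q))}\Big\rceil,\qquad n=\lceil\xi\ln^2\xi\rceil.$$

Call an $h\times h$ block defective if a self-avoiding lattice path of $h$ sites without probes starts in it. Cutting closes all bonds that touch the block. We may take $u=h^2(3q)^h\le h^2\delta^{1+\varepsilon}$.

Our rule selects a lengthwise crossing that avoids the defective blocks, and declares the domino bad if there is none. Along any self-avoiding path in $\mathcal N(Q)$, consecutive sites of $S$ are at most $h$ steps apart. The rule therefore has range $h$.

Prolong a domino by $n/4$ at both ends. By (F1), the central strip of width $n/2$ of this longer rectangle has an open lengthwise crossing $\Gamma$ with probability tending to one.

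Suppose that $\Gamma$ exists and the domino is bad. Cut all defective blocks that meet the domino. This destroys every lengthwise crossing of the longer rectangle. Now restore, one at a time, the blocks that meet $\Gamma$. One of these restorations creates a crossing. That block meets both $\Gamma$ and the domino, so it lies farther than $\xi$ from the boundary of the rectangle. Just before its restoration it has four arms from $r_0$ to $\xi$.

By (F2) and (F3), $un^2\pi(r_0,\xi)\le Cuh^2\delta^{-1}\ln^4\xi\to0$. Lemma 3 thus applies at scale $\xi$, and such a block exists with probability tending to zero. Lemma 2 now gives

$$t_+\le C+\frac{2(1+\varepsilon)\ln b}{\ln(1/(3q))}.$$

Let $\varepsilon\to0$ and use $b=CW$. ∎

We turn to the segments that suppress the conductivity. Tile the plane with blocks of $(h+6)\times8$ sites, with coordinates in each block starting at zero. A block contains a backbone $x_j=(2+j,3)$ for $0\le j\le h+1$, and teeth $y_j=(2+j,4)$ for $1\le j\le h$. Its ends are $a=x_0$ and $a'=x_{h+1}$. The *core* of a *wire* is $\{x_1,\dots,x_h\}$. The core of a *comb* also includes the teeth.

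A block is *armed* if both ends carry probes, no core site does, and the energies satisfy a condition listed below. An armed block is a *barrier* if the open bonds touching its core are exactly the backbone bonds and, for a comb, the bonds $x_jy_j$. Cutting a barrier closes $x_0x_1$.

Eliminating the core from $A$ shifts the energies of $a$ and $a'$ and joins them by a hopping $\tau$. Here $1/|\tau|$ is the absolute determinant of a tridiagonal matrix with unit off-diagonal entries. Its diagonal entries are

$$d_j=\epsilon_{x_j}-E\quad\text{(wire)},\qquad d_j=\epsilon_{x_j}-E-\frac1{\epsilon_{y_j}-E}\quad\text{(comb)}.$$

The pole is the Fano antiresonance of a side-coupled site [12]. If every $|d_j|\ge\Theta+1$ with $\Theta\ge1$, the ratios $r_j=d_j-1/r_{j-1}$ of successive principal minors satisfy $|r_j|\ge\Theta$. Hence $|\tau|\le\Theta^{-h}$.

We use the following barriers. In the table, $u_0$ is the arming probability and $\tau_0$ is a bound on $|\tau|$.

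| Barrier | Condition | $u_0$ | $\tau_0$ |
|---|---|---|---|
| comb, $h=1$, $\lvert E\rvert<W/2$ | $\lvert\epsilon_{y_1}-E\rvert\le\zeta$ | $2\zeta P_v^2q^2/W$ | $2\zeta$ |
| wire, $E=0$, $W\ge8$ | all $\lvert\epsilon_{x_j}\rvert\ge W/4$ | $P_v^2(q/2)^h$ | $(8/W)^h$ |
| comb, $E=0$, $W\le1/2$ | none | $P_v^2q^{2h}$ | $W^h$ |

In the first row, $\zeta\le\min(1/(2W),\,W/2-|E|)$, so that $|d_1|\ge1/(2\zeta)$. Arming is independent of the bonds and independent between blocks. Extra independent coin tosses reduce its probability to any desired $u\le u_0$.

Suppose that a function $f$ on $\Lambda$ is constant along every open bond, except the bonds $x_0x_1$ of some barriers whose cores lie in $\Lambda$ between the contacts. Let $A'$ be $A$ with these cores eliminated. The commutator $[A',f]$ is supported on the pairs $a,a'$, which lie in $S$. Hence $[G_S,f]=-G_S[A',f]G_S$, and Eq. (4) gives

$$\mathcal E(f)=2\gamma^2\|[G_S,f]\|_{\rm HS}^2\le\frac4{\gamma^2}\sum_{\rm barriers}|\tau|^2(f_a-f_{a'})^2.\tag{10}$$

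To construct $f$, we show that cutting the barriers makes the bonds subcritical. This is the Aizenman-Grimmett method [13], with the dependence on $h$ made explicit.

**Lemma 4.** *There is a universal $C_1\ge2$ with the following property. Let $u=2\delta C_1^h\le1/2$ and $\frac12\le P\le\frac12+\delta$, and cut all barriers. Then an annulus of radii $r,R$ is crossed with probability at most that of the annulus of radii $r+Ch,\ R-Ch$ in ordinary percolation at $\frac12-\delta$.*

*Proof.* Give the bonds of the annulus that are farther than $100h$ from both boundaries the probability $p\in[\frac14,\frac34]$. The other bonds keep the probability $P$. Let $\vartheta(p,s)$ be the probability that the inner box is joined to the exterior when blocks are armed with probability $s\le u$ and all barriers are cut.

By Russo's formula, $\partial_p\vartheta$ is at most the expected number of $p$-bonds whose flip changes the event. Likewise, $-\partial_s\vartheta$ is the expected number of blocks whose arming is pivotal.

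Take a $p$-bond $e$ and a block $z$ that it touches. Let $\mathcal R$ be the $3\times3$ blocks around $z$, with the four corner sites of this rectangle removed. Suppose that flipping $e$ changes the event. Then the configuration of bonds not touching $\mathcal R$ has no crossing. It does have two distinct outer neighbors of $\mathcal R$, one connected to the inner box and one to the exterior. This condition is independent of the bonds touching $\mathcal R$ and of the arming of the nine blocks.

The two outer neighbors can be attached to distinct sites of $\mathcal R$. Indeed, a removed corner has two neighbors in $\mathcal R$, and different non-corner outer neighbors have different neighbors in $\mathcal R$. The graph $\mathcal R$ minus the core of $z$ is 2-connected. By Menger's theorem, it contains disjoint paths from the two attachment sites to $\{a,a'\}$.

Open these paths, the two attaching bonds and the barrier pattern of $z$. Close every other bond touching $\mathcal R$, and leave the other eight blocks unarmed. This has probability at least $2^{-8}4^{-Ch}$, and it makes $z$ pivotal.

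At most $Ch$ bonds touch $z$, so $\partial_p\vartheta\le C_1^h(-\partial_s\vartheta)$. Integrating along a straight line gives $\vartheta(P,u)\le\vartheta(P-2\delta,0)$. Any crossing contains a crossing of the smaller annulus made of $p$-bonds, which proves the lemma. ∎

**Lemma 5.** *Under the hypotheses of Lemma 4, with $\delta$ small and $h\le\xi$,*

$$\sigma_+(P)\le C\gamma^{-2}\tau_0^2\,\xi^2\ln^2\xi.\tag{11}$$

*If $h=1$, the factor $\xi^2$ can be omitted.*

*Proof.* We choose a family $\mathcal B$ of barriers to cut. Let $\varrho$ bound the probability that a given block belongs to $\mathcal B$. We need the cluster of any site $x$, after cutting $\mathcal B$, to satisfy

$$\mathrm{Prob}(\text{diameter}>R)\le C\xi^2e^{-cR/\xi}\qquad(R\ge C\xi).\tag{12}$$

For general $h$ take all barriers and $\varrho=1$. Then Lemma 4 and (F1) give Eq. (12).

For $h=1$, regard the barriers as the defective blocks of Lemma 3, and put $n=c_1\xi$. By (F2) and (F3), $un^2\pi(r_0,n)\le Cc_1^\alpha$, which is at most $c_0$ for a small universal $c_1$. Let $\mathcal B$ consist of the barriers around which the event counted in $w(r_0,n)$ occurs. Lemma 3 gives $\varrho\le Cu\,\pi(r_0,n)\le C\xi^{-2}$.

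To check Eq. (12) for this family, suppose that cutting all barriers blocks the annulus of radii $2n,\ R-2n$ around $x$. Among the barriers whose cut bond lies in this annulus, take a minimal set that disconnects $x$ from distance $R$. Restoring any one of them joins two clusters that both extend farther than $n$ from it. All of them therefore belong to $\mathcal B$, and Eq. (12) again follows from Lemma 4 and (F1).

Choose the vertical offset of the tiling so that the boundary of $\Lambda$ never separates a backbone row from its row of teeth. Let $\chi(x)$ be the least first coordinate in the cluster of $x$, taken in the whole plane after cutting $\mathcal B$. Put $f_x=\phi(\chi(x)/L)$, where $\phi$ equals 1 below $1/4$, equals 0 above $1/2$, and is linear in between.

Except with exponentially small probability, all clusters meeting $\Lambda$ have diameter less than $L/4$. By Eq. (4) the exceptional event contributes $o(1)$ to $\langle g\rangle$. Outside it, $f=1$ on the left quarter of $\Lambda$ and $f=0$ on the right quarter, so Eq. (10) applies.

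For each barrier in $\mathcal B$ we have $|f_a-f_{a'}|\le4(R_*+h+1)/L$, where $R_*$ is the larger diameter of the clusters of $a$ and $a'$. Splitting the average at $R_*=C\xi\ln\xi$ and using Eq. (12) gives

$$\langle1_{\mathcal B}\,(R_*+h+1)^2\rangle\le C\varrho\,\xi^2\ln^2\xi+C.$$

Summing over at most $L^2$ blocks proves both claims. ∎

*Proof of Theorem 2.* For (a), use the first barrier in the table with $\zeta=C_1W\delta/(P_vq)^2$, so that $u_0=2\delta C_1$. For small $\delta$, Lemma 5 gives

$$\sigma_+(P)\le C\Big(\frac{W\,\delta\ln\delta}{\gamma P_v^2q^2}\Big)^2\qquad\text{for all }\tfrac12\le P\le\tfrac12+\delta.\tag{13}$$

Letting $\delta\to0$ shows that $\sigma_+(1/2)=0$.

For the other two barriers, take the largest $h$ with $u_0\ge2\delta C_1^h$. The ratio $h/\ln(1/\delta)$ tends to $1/\ln(2C_1/q)$ for the wire and to $1/\ln(C_1/q^2)$ for the comb. Equation (11) and (F3) give

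$$t_-\ge\frac{2\ln(W/8)}{\ln(2C_1/q)}-C\quad(W\ge8),\qquad t_-\ge\frac{2\ln(1/W)}{\ln(C_1/q^2)}-C\quad(W\le\tfrac12).$$

These imply the lower bounds in Eqs. (5) and (6). For $1/2<W<8$, part (a) suffices. The upper bounds were proved above. ∎

*Proof of Theorem 3.* At $W=E=0$ a comb with $h=1$ has $\tau=0$ and $u_0=P_v^2q^2$. Apply Lemma 4 with $\delta=u_0/(2C_1)$, and build $f$ as in Lemma 5 with all barriers cut. For $\frac12\le P\le\frac12+\delta$, Eq. (10) gives $\mathcal E(f)=0$ except with exponentially small probability. For $P<1/2$, open crossings are already exponentially unlikely.

For the second claim, call an open bond $xy$ *covered* if $x$, $y$ and all their neighbors carry probes. The $(x,y)$ entry of the identity $[A,f]=-A[G,f]A$ then involves only $G_S$. By the Cauchy-Schwarz inequality,

$$(f_x-f_y)^2\le B\sum_{x',y'}T_{x'y'}(f_{x'}-f_{y'})^2.\tag{14}$$

Here $x'$ runs over $x$ and its neighbors, $y'$ runs over $y$ and its neighbors, and $B$ depends only on $W,E,\gamma$. Summing over bonds shows that $g$ is at least a constant times the classical conductance of the covered bonds.

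The probe condition has finite range and probability at least $1-8q$. By Ref. [14] it dominates an independent bond field whose density tends to one as $q\to0$. For fixed $P>1/2$ and small $q$, the covered bonds therefore dominate supercritical percolation. The classical conductance of a large square is then bounded below [15]. ∎

Several remarks are in order.

(i) The parameter values of Ref. [2] ($W=2$, $E=0$, $P_v=0.2$) and Ref. [4] ($W=4$, $E=-1$, $P_v=0.2$) satisfy Theorems 1 and 2(a). The crossings seen there cannot separate a metal from an insulator, since the system is metallic for all $P>1/2$. At the true threshold the conductance tends to zero, so there is no critical value of order $e^2/h$. By Theorem 1(a), the decay length on the insulating side has the classical exponent. Its expected value $4/3$ agrees with the fit $1.4\pm0.2$ of Ref. [2].

(ii) The anomalous exponent requires sites without probes. At $P_v=1$ every open bond is covered, and the commutator calculation of Eq. (10) applies to every bond. Then $g$ is comparable, sample by sample, to the classical conductance, and the exponent is classical for every $W$. At $E=0$, any $q>0$ raises it to at least 2. This last comparison relies on the numerical value $1.31$. The unbounded growth in Eq. (5) does not.

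(iii) We have not proved that $\sigma_-=\sigma_+$ or that $t_-=t_+$. Our upper bounds on $\sigma_+$ hold only near the threshold. The constants are far from optimal, so the critical region may be narrow.

The droplet picture of Ref. [2] relates this model to the MIT observed in dilute two-dimensional electron systems. To the extent that the model applies there, our results suggest that a percolative transition need not show the exponent $1.31$. The exponent can depend on both the disorder and the dephasing while the threshold remains purely geometric.

In conclusion, meta-percolation is a sharp MIT. With on-site disorder it occurs exactly at $P=1/2$, however sparse the dephasing. Quantum coherence survives in its conductivity exponent, which is nonuniversal and becomes arbitrarily large.

---

[1] E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

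[2] J. Shi, S. He, and X. C. Xie, arXiv:cond-mat/9904393.

[3] M. Büttiker, Phys. Rev. B **33**, 3020 (1986); J. L. D'Amato and H. M. Pastawski, Phys. Rev. B **41**, 7411 (1990).

[4] J. Qi, H. Liu, C.-z. Chen, H. Jiang, and X. C. Xie, arXiv:1903.01764.

[5] M. Zilly, O. Ujsághy, M. Woelki, and D. E. Wolf, arXiv:1111.6014; T. Stegmann, O. Ujsághy, and D. E. Wolf, arXiv:1308.4328. These works identify the role of long coherent segments.

[6] P. M. Kogut and J. P. Straley, J. Phys. C **12**, 2151 (1979); B. I. Halperin, S. Feng, and P. N. Sen, Phys. Rev. Lett. **54**, 2391 (1985).

[7] P. Grassberger, Physica A **262**, 251 (1999).

[8] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[9] H. Duminil-Copin, I. Manolescu, and V. Tassion, Probab. Theory Relat. Fields **181**, 401 (2021), and arXiv:2111.14414; H. Duminil-Copin and I. Manolescu, arXiv:2011.15090.

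[10] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[11] C. Garban, G. Pete, and O. Schramm, arXiv:1305.5526, Sec. 8; J. van den Berg and P. Nolin, arXiv:1810.08181, Sec. 4.

[12] A. E. Miroshnichenko, S. Flach, and Y. S. Kivshar, Rev. Mod. Phys. **82**, 2257 (2010). For exact interference at special energies in quantum percolation, see S. Kirkpatrick and T. P. Eggarter, Phys. Rev. B **6**, 3598 (1972).

[13] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991); P. Balister, B. Bollobás, and O. Riordan, arXiv:1402.0834.

[14] T. M. Liggett, R. H. Schonmann, and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[15] G. Grimmett and H. Kesten, Z. Wahrsch. Verw. Gebiete **66**, 335 (1984).
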